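\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\def\reg{\operatorname{reg}}
\def\gin{\operatorname{in}}
\def\codim{\operatorname{codim}}
\def\Tor{\operatorname{Tor}}
\def\Nset{{\mathbb N}}
\def\Zset{{\mathbb Z}}
\def\Acal{{\mathcal A}}
\def\abf{{\mathbf a}}
\def\bbf{{\mathbf b}}
\def\ebf{{\mathbf e}}
\def\gbf{{\mathbf g}}
\def\hbf{{\mathbf h}}
\def\mbf{{\mathbf m}}
\def\nbf{{\mathbf n}}
\def\pbf{{\mathbf p}}
\def\qbf{{\mathbf q}}
\def\sbf{{\mathbf s}}
\def\tbf{{\mathbf t}}
\def\ubf{{\mathbf u}}
\def\vbf{{\mathbf v}}
\def\wbf{{\mathbf w}}
\def\xbf{{\mathbf x}}
\def\ybf{{\mathbf y}}

\title{The Eisenbud--Goto bound for Gr\"obner bases\\ of simplicial toric ideals}
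\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A homogeneous simplicial toric ideal is shown to have a reverse lexicographic Gr\"obner basis of degree at most multiplicity minus codimension plus one. This bound is optimal and was conjectured by Hellus, Hoa and St\"uckrad. The method also proves the Eisenbud--Goto regularity conjecture for all simplicial toric surfaces.
\end{abstract}

\section*{Introduction}

Let $I$ be a homogeneous prime ideal without linear forms in a polynomial ring $R$. Eisenbud and Goto \cite{EG} conjectured that, over an algebraically closed field, its Castelnuovo--Mumford regularity satisfies $\reg I\le \deg (R/I)-\codim (R/I)+1$. By Bayer and Stillman \cite{BS}, this would also bound the degrees in a minimal reverse lexicographic Gr\"obner basis in generic coordinates. The conjecture is false \cite{MP}, even for surfaces \cite{HK}, but it is open for toric ideals (see \cite{CH} for a recent account). For a toric ideal one prefers the given coordinates, in which Gr\"obner bases consist of binomials. Hellus, Hoa and St\"uckrad \cite{HHS} proposed that in the simplicial case the Eisenbud--Goto bound holds in these coordinates.

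\smallskip
{\bf Conjecture} (\cite{HHS}): {\it Let $S$ be a homogeneous simplicial affine semigroup and $K$ a field. In the natural coordinates, a minimal reverse lexicographic Gr\"obner basis of the toric ideal of $S$ has no element of degree larger than $\deg K[S]-\codim K[S]+1$.}
\smallskip

Write $\delta=\deg K[S]-\codim K[S]$, and let $r(S)$ be the reduction number. The main theorem of \cite{HHS} gives the bounds
$$\max\{r(S)+1,\ 2r(S)-1\}\le \max\{2,\ 2\delta-1\}.$$
That paper also confirms the conjecture for monomial curves, Buchsbaum rings, isolated singularities and some families of maximal multiplicity. Codimension two is covered by Peeva and Sturmfels \cite{PS}. More recently, Hanyu \cite{Ha} described generators of the initial ideal and obtained the bound $r(S)+1$ for a class that includes the Buchsbaum rings. The same work shows that the degree of the Gr\"obner basis can exceed the regularity. As far as we know, the general bound $2\delta-1$ has not been improved.

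In Section \ref{A} we prove the conjecture in full (Theorem \ref{A1}). In particular, every simplicial toric ideal is generated in degrees at most $\delta+1$. The bound is attained for all possible values of dimension, codimension $\ge 2$ and multiplicity. We also show that the other bound of \cite{HHS}, $2r(S)-1$, is attained for every value $r(S)\geq 3$, contrary to the expectation expressed there.

The proof counts residue classes of partial sums of elements of the Ap\'ery set. Hoa and St\"uckrad \cite{HS} used such a count for one element to prove $r(S)\le\delta$. Counting along two sequences of partial sums that do not cross is the idea of Nitsche's combinatorial proof of the Eisenbud--Goto conjecture for monomial curves \cite{N2}. Our main step, Proposition \ref{A3}, bounds the sum of the degrees of two suitable elements in any dimension, whether or not such sequences exist.

In Section \ref{B} we apply this proposition to the regularity. For simplicial toric varieties the Eisenbud--Goto conjecture is known, among other cases, for curves \cite{GLP}, smooth varieties \cite{HH}, seminormal rings \cite{N1}, and varieties of dimension at least three with one singular point \cite{GGG}. We prove it for all simplicial toric surfaces. For $d=\dim K[S]\ge4$ we do not settle it, but we replace the factor $d$ in the bound $\reg K[S]\le d(\delta-2)+2$ of \cite{HS} by $d/2$ (Theorem \ref{B1}).

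\smallskip
{\it Notation}: Vectors are bold and their coordinates are not, so $u_{ij}$ is the $j$-th coordinate of $\ubf_i$. Inequalities between vectors, the maximum $\ubf\vee\vbf$ and the ceiling $\lceil\ubf\rceil$ are taken coordinatewise. The term order is always the graded reverse lexicographic order with $x_1>\cdots>x_c>y_1>\cdots>y_d$.

\section{Degree bound}\label{A}

Let $S\subseteq\Nset^d$ be generated by a set $\Acal=\{\ebf_1,\dots,\ebf_d,\abf_1,\dots,\abf_c\}$ of distinct vectors with coordinate sum $\alpha$, where $\ebf_j$ is $\alpha$ times the $j$-th unit vector and $c\ge1$. The {\it simplicial toric ideal} $I_\Acal$ is the kernel of
$$K[x_1,\dots,x_c,y_1,\dots,y_d]\longrightarrow K[S],\qquad x_i\mapsto\tbf^{\abf_i},\quad y_j\mapsto\tbf^{\ebf_j}.$$
All variables have degree one. We have $\dim K[S]=d$ and $\codim K[S]=c$, and we put $\delta=\deg K[S]-c$.

\begin{Theorem}\label{A1}
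Every element of a minimal Gr\"obner basis of $I_\Acal$ has degree at most
$$\deg K[S]-\codim K[S]+1.$$
\end{Theorem}

The proof needs some preparation. Except in the examples, we divide all vectors by $\alpha$. Then the $\ebf_j$ are the unit vectors, the $\abf_i$ lie in $[0,1)^d$, and the degree of a vector is the sum of its coordinates. We write $\ubf\equiv\vbf$ if $\ubf-\vbf\in\Zset^d$, and $[\ubf]$ for the class of $\ubf$ in the finite group $G=\Zset S/\Zset^d$. The ring $K[S]$ is a finite module of rank $\sharp G$ over $K[\ybf]$, so $\sharp G=\deg K[S]$. The set
$$W=\{[\mathbf 0],[\abf_1],\dots,[\abf_c]\}$$
has $c+1$ elements. Hence {\it there are exactly $\delta-1$ classes outside $W$}.

The {\it Ap\'ery set} of $S$ is
$$B=\{\ubf\in S\mid \ubf-\ebf_j\notin S\text{ for all }j\}.$$
We have $S=B+\Nset^d$, and the reduction number $r(S)$ is the largest degree of an element of $B$. For each $\ubf\in B$ we fix a representation $\ubf=\bbf_1+\cdots+\bbf_l$ with $\bbf_i\in\Acal$, so that $l=\deg\ubf$. A {\it subsum} of $\ubf$ is the sum over a subset of these $l$ terms. We call $\ubf$ {\it pure} if all its terms are equal, and {\it mixed} otherwise.

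\begin{Lemma}\label{A2}
Let $\ubf\in B$ have degree $l$.
\begin{itemize}
\item[(i)] All subsums of $\ubf$ lie in $B$. An element of $B$ congruent to $\mathbf 0$ or to $\abf_i$ is equal to that vector. In particular, subsums of degree at least $2$ have classes outside $W$.
\item[(ii)] If one subsum is properly contained in another, they are not congruent. In particular, $l\le\delta$.
\item[(iii)] If $\ubf$ is mixed, there are $2l-3$ classes outside $W$ among which at most two have the form $[\ubf-\abf_i]$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) If $\wbf$ is a subsum and $\wbf-\ebf_j\in S$, then $\ubf-\ebf_j\in S$. So $\wbf\in B$, and in particular no term is an $\ebf_j$. Let $\wbf_0\in\{\mathbf 0,\abf_1,\dots,\abf_c\}$. Since $\wbf_0\in[0,1)^d$, every nonnegative vector congruent to $\wbf_0$ lies in $\wbf_0+\Nset^d$. If such a vector belongs to $B$, it must be $\wbf_0$.

(ii) The difference is a nonzero subsum, so it is not congruent to $\mathbf 0$. Thus the partial sums of degrees $2,\dots,l$ give $l-1$ classes outside $W$.

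(iii) Say $\bbf_1\ne\bbf_2$, and put $\sbf_j=\bbf_3+\cdots+\bbf_{j+2}$. Consider the $2l-3$ subsums
$$\ubf,\qquad \bbf_1+\sbf_j,\qquad \bbf_2+\sbf_j\qquad(1\le j\le l-2).$$
Their classes lie outside $W$. Suppose $\bbf_1+\sbf_j\equiv\bbf_2+\sbf_{j'}$, say with $j\ge j'$. By (i) the subsum $\bbf_1+(\sbf_j-\sbf_{j'})$ equals $\bbf_2$, which is impossible. All other pairs are incongruent by (ii). Finally, if a subsum is congruent to $\ubf-\abf_i$, its complement equals $\abf_i$ by (i), so it has degree $l-1$. At most two of our subsums have this degree.
\end{proof}

We call two distinct congruent elements $\ubf,\vbf\in B$ {\it adjacent} if there are no $\wbf\in S$ and $0<\lambda<1$ with
\begin{equation}\label{EA1}
\wbf\equiv\ubf\qquad\text{and}\qquad \wbf\le(1-\lambda)\ubf+\lambda\vbf.
\end{equation}
By Lemma \ref{A2}(i), their common class lies outside $W$. So both have degree at least $2$, and $\delta\ge2$.

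\begin{Proposition}\label{A3}
If $\ubf,\vbf\in B$ are adjacent, then $\deg\ubf+\deg\vbf\le\delta+2$.
\end{Proposition}

\begin{proof}
Let $k=\deg\ubf$ and $l=\deg\vbf$. If both elements are mixed, Lemma \ref{A2}(iii) gives $2k-3\le\delta-1$ and $2l-3\le\delta-1$, and we are done. So we may assume that $\ubf=k\abf$ with $\abf\in\{\abf_1,\dots,\abf_c\}$. The set
$$Z=\{[j\abf]\mid 0\le j\le k\}$$
consists of $k+1$ classes, of which $k-1$ lie outside $W$. It suffices to find $l-2$ classes outside $Z\cup W$, since then $(k-1)+(l-2)\le\delta-1$. There are three cases.

\medskip
{\bf Case 1}: $\vbf=l\bbf$ is pure. Suppose $j\bbf\equiv i\abf$ with $0<j<l$ and $0\le i\le k$. Then also $(l-j)\bbf\equiv(k-i)\abf$. Replacing $(i,j)$ by $(k-i,l-j)$ if necessary, we may assume $j/l\le i/k$. Now $\wbf=(k-i)\abf+j\bbf$ satisfies (\ref{EA1}) with $\lambda=j/l$, a contradiction. Hence the $l-2$ classes $[2\bbf],\dots,[(l-1)\bbf]$ lie outside $Z\cup W$.

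\medskip
{\bf Case 2}: $\vbf$ is mixed and has a term $\bbf$ with $\bbf\not\equiv j\abf$ for all $-k\le j\le k$. Then, for every $\wbf$, at most one of $[\wbf]$ and $[\wbf+\bbf]$ lies in $Z$.

Let $\bbf$ occur exactly $f$ times in $\vbf$. Let $\bbf'_1,\dots,\bbf'_{l-f}$ be the other terms, and put $\sbf_i=\bbf'_1+\cdots+\bbf'_i$ and $\sbf_0=\mathbf 0$. Consider the following rows of subsums:
$$\begin{array}{ll}
2\bbf,\ 3\bbf,\ \dots,\ f\bbf;&\\[2pt]
\sbf_1+\bbf,\ \sbf_1+2\bbf,\ \dots,\ \sbf_1+f\bbf;&\\[2pt]
\sbf_i+(f-1)\bbf,\ \sbf_i+f\bbf&\quad(2\le i\le l-f).
\end{array}$$
They have degree at least $2$, so their classes lie outside $W$.

We claim that they are pairwise incongruent. By Lemma \ref{A2}(ii) we only have to exclude $\sbf_i+j\bbf\equiv\sbf_{i'}+j'\bbf$ with $i<i'$ and $j>j'$. Such a congruence gives
$$(j-j')\bbf\equiv\sbf_{i'}-\sbf_i.$$
If $i'=1$, the right side is a single term. If $i'\ge2$, the left side is a single term. By Lemma \ref{A2}(i) the two sides are then equal, so $\bbf=\bbf'_{i'}$. This is false, and the claim follows.

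Pairing neighbours within each row, we obtain
$$\Big\lfloor\frac{f-1}2\Big\rfloor+\Big\lfloor\frac f2\Big\rfloor+(l-f-1)=l-2$$
disjoint pairs $\{[\wbf],[\wbf+\bbf]\}$. Each of them contains a class outside $Z\cup W$.

\medskip
{\bf Case 3}: $\vbf$ is mixed and each of its terms is congruent to some $j\abf$ with $-k\le j\le k$. Write $\vbf=f\abf+\bbf_1+\cdots+\bbf_n$ with $f\ge0$, $n\ge1$ and all $\bbf_i\ne\abf$. Let $N>k$ be the order of $[\abf]$ in $G$. By Lemma \ref{A2}(i) applied to $\ubf$, we have $[\bbf_i]\notin Z$. Therefore
$$\bbf_i\equiv-\beta_i\abf\qquad\text{with}\qquad 1\le\beta_i\le k,\quad N-\beta_i>k.$$
Moreover $f<\beta_i$, because otherwise $\bbf_i+\beta_i\abf\equiv\mathbf 0$ would be a subsum of $\vbf$. Number the terms so that $\beta_1\ge\cdots\ge\beta_n$. Since $\vbf\equiv\ubf$, there is an integer $\omega\ge1$ with
\begin{equation}\label{EA2}
\beta_1+\cdots+\beta_n-f+k=\omega N.
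\end{equation}

{\it Subcase 3a}: $\omega=1$. Arrange the terms of $\vbf$ as $\bbf_1,\abf,\dots,\abf,\bbf_2,\dots,\bbf_n$. The partial sums are congruent to multiples $j\abf$, where $j$ starts at $N-\beta_1>k$, rises to $N-\beta_1+f<N$, and then decreases strictly to its final value $k$. So $k<j<N$ for all partial sums but the last. Those of degrees $2,\dots,l-1$ give the required classes.

\smallskip
{\it Subcase 3b}: $\omega\ge2$. We show that this contradicts adjacency. The vector $\gbf_i=\bbf_i+\beta_i\abf$ is integral and $\bbf_i\in[0,1)^d$. Hence $\gbf_i=\lceil\beta_i\abf\rceil$, and so
$$\gbf_1\ge\gbf_2\ge\cdots\ge\gbf_n\ge\mathbf 0.$$
Let $J$ be the set of multiples of $\omega$ in $\{1,\dots,n\}$, and put $\beta=\sum_{i\in J}\beta_i$. Comparing each $i\in J$ with the $\omega-1$ indices before it, respectively with the at most $\omega-1$ indices after it, we get
\begin{equation}\label{EA3}
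\omega\sum_{i\in J}\gbf_i\le\sum_{i=1}^n\gbf_i,\qquad\qquad \sum_{i=1}^n\beta_i\le(\omega-1)k+\omega\beta .
\end{equation}
The second inequality and (\ref{EA2}) give $\beta\ge N-k$. Thus
$$\wbf=\sum_{i\in J}\bbf_i+(\beta+k-N)\abf$$
belongs to $S$. We have
$$\wbf-\ubf=\sum_{i\in J}\gbf_i-N\abf\in\Zset^d,\qquad \vbf-\ubf=\sum_{i=1}^n\gbf_i-\omega N\abf,$$
where the last equation uses (\ref{EA2}). By the first inequality in (\ref{EA3}), $\wbf-\ubf\le(\vbf-\ubf)/\omega$. So (\ref{EA1}) holds with $\lambda=1/\omega$, a contradiction.
\end{proof}

\begin{Corollary}\label{A4}
If $n\ge2$ and $\ubf_1,\dots,\ubf_n\in B$ are pairwise adjacent, then
$$\deg(\ubf_1\vee\cdots\vee\ubf_n)\le\frac n2\,\delta+1.$$
\end{Corollary}

\begin{proof}
Averaging Proposition \ref{A3} over all pairs gives $\sum\deg\ubf_i\le n(\delta+2)/2$. Let $\hbf\in[0,1)^d$ be the common fractional part of the $\ubf_i$. It is a nonzero element of $\Zset S$, so $\deg\hbf\ge1$. The claim follows from
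$$\ubf_1\vee\cdots\vee\ubf_n\le\ubf_1+\cdots+\ubf_n-(n-1)\hbf.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{A1}]
The {\it multidegree} of $\xbf^\mbf\ybf^\nbf$ is $\sum m_i\abf_i+\nbf\in S$. A monomial is {\it standard}, that is, not in $\gin(I_\Acal)$, if and only if it is the smallest one of its multidegree. If $\xbf^\mbf$ is standard, then its multidegree lies in $B$. Indeed, otherwise some monomial of the same multidegree is divisible by a variable $y_j$, and this monomial is smaller.

Let $\xbf^\mbf\ybf^\nbf$ be a minimal generator of $\gin(I_\Acal)$. Its proper divisors are standard. If $\nbf=\mathbf 0$, their multidegrees lie in $B$, so $\deg\xbf^\mbf\le\delta+1$ by Lemma \ref{A2}(ii).

Now let $\nbf\ne\mathbf 0$, and let $\xbf^\pbf\ybf^\qbf$ be the standard monomial of the same multidegree. The monomials $\xbf^\mbf$ and $\xbf^\pbf$ are standard, so their multidegrees $\ubf$ and $\vbf$ lie in $B$. By minimality, $\xbf^\mbf\ybf^\nbf$ and $\xbf^\pbf\ybf^\qbf$ are coprime. Hence $\ubf\ne\vbf$ and
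$$\ubf+\nbf=\vbf+\qbf=\ubf\vee\vbf.$$
By Corollary \ref{A4} it is enough to show that $\ubf$ and $\vbf$ are adjacent.

Let $y_s$ be the last variable dividing $\ybf^{\nbf+\qbf}$. Since $\xbf^\pbf\ybf^\qbf<\xbf^\mbf\ybf^\nbf$, we have $q_s>0$ and $n_j=0$ for all $j\ge s$. Suppose that $\wbf$ and $\lambda$ satisfy (\ref{EA1}). Write $\wbf-\ubf=\nbf'-\qbf'$, where $\nbf',\qbf'\in\Nset^d$ have disjoint supports. Then
$$\nbf'-\qbf'\le\lambda(\vbf-\ubf)=\lambda(\nbf-\qbf),$$
so $\nbf'\le\lambda\nbf$ and $q'_s>0$. Thus $\xbf^\mbf\ybf^{\nbf'}$ is a proper divisor of $\xbf^\mbf\ybf^\nbf$, and it involves none of $y_s,\dots,y_d$. Its multidegree is $\wbf+\qbf'$. This is also the multidegree of a monomial divisible by $y_s$, and that monomial is smaller. So $\xbf^\mbf\ybf^{\nbf'}$ is not standard, a contradiction.
\end{proof}

The bound does not extend to all term orders, see \cite[Example 1.2]{HHS}. The next two examples show that Theorem \ref{A1} and the bound $2r(S)-1$ of \cite{HHS} are both optimal, even as bounds for the degrees of minimal generators. We use the following observation. If a multidegree contains exactly two monomials and they are coprime, then their difference is a minimal generator of $I_\Acal$. In the examples we return to the original scaling.

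\begin{Example}\label{A5}
Let $d\ge2$, $c\ge2$ and $\alpha\ge c+1$. Let $\abf_1,\dots,\abf_c$ be the vectors $(\alpha-j,j,0,\dots,0)$ with
$$j=1,\ \alpha-c+1,\ \alpha-c+2,\ \dots,\ \alpha-1.$$
Then $\deg K[S]=\alpha$ and $\delta=\alpha-c$. Comparing second coordinates shows that $x_1^{\delta+1}$ and $x_2y_1^\delta$ are the only monomials of multidegree $(\delta+1)\abf_1$. So $I_\Acal$ has a minimal generator of degree $\delta+1$.
\end{Example}

\begin{Example}\label{A6}
Let $d=3$, $r\ge3$ and $\alpha=r^2+r$. Put
$$\abf_1=(r^2-1,r,1),\qquad \abf_2=(0,\alpha-1,1),\qquad \hbf=(0,r^2,r).$$
Let $H$ be the set of all $\wbf\in\Nset^3\setminus\{\hbf\}$ with coordinate sum $\alpha$ and $w_3\ge r$. Take $\Acal=\{\ebf_1,\ebf_2,\abf_1,\abf_2\}\cup H$.

We have $r\abf_1=\hbf+(r-1)\ebf_1$ and $r\abf_2=\hbf+(r-1)\ebf_2$. A representation of $\hbf+(r-1)(\ebf_1+\ebf_2)$ cannot use an element of $H$, since that element would be $\hbf$. So it consists of $i\abf_1+(r-i)\abf_2$ and copies of $\ebf_1,\ebf_2$. The first coordinate gives $\alpha\mid i(r^2-1)$, so $i\in\{0,r\}$. Hence
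$$x_1^ry_2^{r-1}-x_2^ry_1^{r-1}$$
is a minimal generator of degree $2r-1$. By the bound of \cite{HHS}, $r(S)\ge r$.

To prove $r(S)\le r$, let $\sbf$ be a sum of $r+1$ elements of $\Acal\setminus\{\ebf_1,\ebf_2,\ebf_3\}$. We have to show that $\sbf\notin B$. If only $\abf_1$ and $\abf_2$ occur, reduce the first two coordinates of $\sbf$ modulo $\alpha$. The first becomes a multiple of $r+1$ that is at most $\alpha-(r+1)$, and the third is $r+1$. So the resulting vector has degree one and lies in $H$, and $\sbf\notin B$.

Otherwise $s_3\ge2r$. Subtracting multiples of the $\ebf_j$ gives a vector $\sbf'$ with $0\le s'_1,s'_2<\alpha$ and $2r\le s'_3<\alpha+2r$. Its degree $k$ is at most $3$, so $\sbf'\neq\sbf$, and it suffices to show that $\sbf'\in S$. If $k=1$, then $\sbf'\in H$. Let $k\in\{2,3\}$. Then $s'_3\ge kr$, since $k=3$ forces $s'_3>\alpha$. The vector $\sbf'-(0,0,kr)$ has coordinate sum $kr^2$, and its second coordinate is less than $\alpha\le kr^2-k$. So it is a sum of $k$ vectors in $\Nset^3\setminus\{(0,r^2,0)\}$ with coordinate sum $r^2$. Adding $(0,0,r)$ to each of them writes $\sbf'$ as a sum of $k$ elements of $H$. Thus $r(S)=r$.
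\end{Example}

\section{Regularity bounds}\label{B}

Since $\reg I_\Acal=\reg K[S]+1$, the Eisenbud--Goto conjecture for $I_\Acal$ states that $\reg K[S]\le\delta$. We prove the following.

\begin{Theorem}\label{B1}
\begin{itemize}
\item[(i)] If $\delta\ge2$, then $\reg K[S]\le\frac d2(\delta-2)+2$.
\item[(ii)] If $d=3$, then $\reg I_\Acal\le\deg K[S]-\codim K[S]+1$.
\end{itemize}
\end{Theorem}

We again divide all vectors by $\alpha$. As $K[S]$ is finite over $K[\ybf]$, its regularity can be computed over this ring. For $\bbf\in S$ consider the simplicial complex
$$\Delta_\bbf=\Big\{F\subseteq\{1,\dots,d\}\ \Big|\ \bbf-\sum_{j\in F}\ebf_j\in S\Big\}.$$
The Koszul complex gives the well-known isomorphism $\Tor_i^{K[\ybf]}(K[S],K)_\bbf\cong\widetilde H_{i-1}(\Delta_\bbf;K)$. Therefore
\begin{equation}\label{EB1}
\reg K[S]=\max\{\deg\bbf-i\mid \widetilde H_{i-1}(\Delta_\bbf;K)\ne0\},
\end{equation}
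and only $0\le i\le d-1$ can occur. For $i=0$ the condition means $\bbf\in B$, and then $\deg\bbf\le\delta$ by Lemma \ref{A2}(ii). For $i\geq1$ we have the following estimate.

\begin{Lemma}\label{B2}
If $i\ge1$ and $\widetilde H_{i-1}(\Delta_\bbf;K)\ne0$, then $\delta\ge2$ and
$$\deg\bbf-i\le\frac{i+1}2(\delta-2)+2.$$
\end{Lemma}

\begin{proof}
Suppose that any $i+1$ or fewer facets of $\Delta_\bbf$ have a common vertex. Then the nerve of the facets contains the whole $i$-skeleton of the simplex on its vertices, and the nerve theorem gives $\widetilde H_{i-1}(\Delta_\bbf;K)=0$. So there are distinct facets $F_1,\dots,F_n$ with empty intersection, where $2\le n\le i+1$.

Choose $\ubf_s\in B$ with $\bbf-\sum_{j\in F_s}\ebf_j\in\ubf_s+\Nset^d$. Since $F_s$ is a facet, the support of $\bbf-\ubf_s$ is exactly $F_s$. Hence $\bbf=\ubf_1\vee\cdots\vee\ubf_n$. If $\wbf$ satisfied (\ref{EA1}) for $\ubf_s$ and $\ubf_t$ with $s\ne t$, the support of $\bbf-\wbf\in\Nset^d$ would contain $F_s\cup F_t$. This is impossible, because $F_s\cup F_t\notin\Delta_\bbf$. So the $\ubf_s$ are pairwise adjacent. Thus $\delta\ge2$, and Corollary \ref{A4} gives
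$$\deg\bbf-i\le\frac n2\,\delta+1-(n-1)=\frac n2(\delta-2)+2\le\frac{i+1}2(\delta-2)+2.\qedhere$$
\end{proof}

We also need a one-dimensional form of the Steinitz rearrangement lemma.

\begin{Lemma}\label{B3}
Let $0\le\tau\le1$. Finitely many numbers in $[-\tau,1-\tau]$ with sum $1$ can be ordered so that all partial sums lie in $[0,1]$.
\end{Lemma}

\begin{proof}
Let $\sigma\in[0,1]$ be the sum of the numbers chosen so far. The remaining ones have sum $1-\sigma\ge0$. If $\sigma\le\tau$, choose a nonnegative one next. If $\sigma>\tau$, choose a negative one if possible, and any one otherwise. In each case the new sum lies in $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B1}]
Part (i) follows from (\ref{EB1}) and Lemma \ref{B2}.

Let $d=3$. The terms of (\ref{EB1}) with $i\le1$ are at most $\delta$. It remains to show that $\deg\bbf\le\delta+2$ whenever $\widetilde H_1(\Delta_\bbf;K)\ne0$, that is, whenever $\Delta_\bbf$ is the boundary of a triangle. Assume instead that $\deg\bbf\ge\delta+3$. From now on $\{i,j,k\}=\{1,2,3\}$.

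Since $\bbf-\ebf_1-\ebf_2-\ebf_3\notin S$, we have:
\begin{equation}\label{EB2}
\text{every }\wbf\in S\text{ with }\wbf\equiv\bbf\text{ satisfies }w_s\ge b_s\text{ for some }s\in\{1,2,3\}.
\end{equation}
Choose $\ubf_i\in B$ with $\bbf-\ebf_j-\ebf_k\in\ubf_i+\Nset^3$. By (\ref{EB2}), $u_{ii}=b_i$, and $\ubf_1,\ubf_2,\ubf_3$ are pairwise adjacent. Put
$$l_i=\deg\ubf_i,\qquad \pi_i=l_i-b_i=u_{ij}+u_{ik}.$$
Every $\abf_s$ has at least two nonzero coordinates, so $\pi_i>0$. Every $\ubf_i$ is at least the fractional part of $\bbf$, which has degree at least $1$. So $\pi_1+\pi_2+\pi_3\ge2$. We have the identity
\begin{equation}\label{EB3}
b_k=\pi_i+\pi_j+\deg\bbf-(l_i+l_j).
\end{equation}
Since $l_i+l_j\le\delta+2$ by Proposition \ref{A3}, it yields
\begin{equation}\label{EB4}
b_k\ge\pi_i+\pi_j+1.
\end{equation}
In particular $l_k\ge3$ and $b_k>u_{ik}+u_{jk}$.

Put $\varepsilon_i=0$ if $\ubf_i$ is pure and $\varepsilon_i=1$ if it is mixed, and let $\tau_i=(b_i-\varepsilon_i)/l_i$. We order the terms of $\ubf_i$ so that
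\begin{equation}\label{EB5}
w_i\ge\tau_i\deg\wbf\quad\text{for every initial or final segment }\wbf\text{ of }\ubf_i,
\end{equation}
where a segment means the sum of its terms. This is trivial if $\ubf_i$ is pure. If $\ubf_i$ is mixed, apply Lemma \ref{B3} to the $i$-th coordinates of its terms, each diminished by $\tau_i$. Let $C_i$ be the set of classes of the initial segments of degrees $2,\dots,l_i-1$. By Lemma \ref{A2}, it consists of $l_i-2$ classes outside $W\cup\{[\bbf]\}$.

\medskip
{\bf Claim 1}: {\it If $b_i>\pi_j+\varepsilon_i+\varepsilon_j$ and $b_j>\pi_i+\varepsilon_i+\varepsilon_j$, then $C_i\cap C_j=\emptyset$.}

\smallskip
The hypothesis gives $(b_i-\varepsilon_i)(b_j-\varepsilon_j)>(\pi_j+\varepsilon_j)(\pi_i+\varepsilon_i)$, that is,
\begin{equation}\label{EB6}
\tau_i\tau_j>(1-\tau_i)(1-\tau_j).
\end{equation}
Suppose that $\wbf\equiv\wbf'$ for proper nonzero initial segments $\wbf$ of $\ubf_i$ and $\wbf'$ of $\ubf_j$. Then
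$$\vbf=\ubf_i-\wbf+\wbf'\qquad\text{and}\qquad\vbf'=\ubf_j-\wbf'+\wbf$$
lie in $S$ and are congruent to $\bbf$. Their sum $\ubf_i+\ubf_j$ has $k$-th coordinate less than $b_k$, $i$-th coordinate less than $2b_i$, and $j$-th coordinate less than $2b_j$. Hence one of them satisfies (\ref{EB2}) with $s=i$, and the other with $s=j$. Replacing $\wbf,\wbf'$ by the complementary final segments interchanges $\vbf$ and $\vbf'$. So we may assume $v_i\ge b_i$ and $v'_j\ge b_j$. This means $w_i\le w'_i$ and $w'_j\le w_j$. By (\ref{EB5}),
$$\tau_i\deg\wbf\le w_i\le w'_i\le(1-\tau_j)\deg\wbf',\qquad
\tau_j\deg\wbf'\le w'_j\le w_j\le(1-\tau_i)\deg\wbf.$$
The product of these inequalities contradicts (\ref{EB6}). Claim 1 is proved.

\medskip
{\bf Claim 2}: {\it $l_i+l_j\le\delta+1$.}

\smallskip
Since $b_k>u_{ik}+u_{jk}$ for every $k$, the matrix with rows $\ubf_1,\ubf_2,\ubf_3$ has strictly dominant diagonal in each column. So it is nonsingular, and at least three different $\abf_s$ occur among the terms of $\ubf_1,\ubf_2,\ubf_3$. For each of them, $[\bbf-\abf_s]$ is the class of a subsum of degree at least $2$. Thus at least three classes of the form $[\bbf-\abf_s]$ lie outside $W$. Consequently, a set of classes outside $W$ that contains at most two classes of this form has at most $\delta-2$ elements.

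If $\ubf_i$ and $\ubf_j$ are both mixed, Lemma \ref{A2}(iii) now gives $2l_i-3\le\delta-2$ and $2l_j-3\le\delta-2$, which proves the claim. Otherwise $\varepsilon_i+\varepsilon_j\le1$, and Claim 1 applies by (\ref{EB4}) and $\pi_k>0$. So $C_i\cup C_j\cup\{[\bbf]\}$ has $l_i+l_j-3$ elements. By Lemma \ref{A2}(i), only the two segments of degrees $l_i-1$ and $l_j-1$ can give classes of the form $[\bbf-\abf_s]$. Hence $l_i+l_j-3\le\delta-2$. Claim 2 is proved.

\medskip
By Claim 2 and (\ref{EB3}), the inequality (\ref{EB4}) improves to $b_k\ge\pi_i+\pi_j+2$. Now Claim 1 applies to every pair, so $C_1$, $C_2$, $C_3$ and $\{[\bbf]\}$ are pairwise disjoint. Counting classes outside $W$ gives $l_1+l_2+l_3-5\le\delta-1$. Therefore
$$\deg\bbf=(l_1+l_2+l_3)-(\pi_1+\pi_2+\pi_3)\le(\delta+4)-2=\delta+2,$$
contrary to our assumption.
\end{proof}

Example \ref{A5} with $d=3$ shows that the bound in Theorem \ref{B1}(ii) is attained.

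\end{document}
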